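\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Time}{\mathsf{Time}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{On the Memory of Secure Equilibria in Quantitative Games with
  Reachability/Safety Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We consider turn-based games on finite graphs in which each of $n$
  players wants either to reach a set of vertices as early as
  possible, or to stay out of it as long as possible. Brihaye,
  Bruy\`ere and De~Pril showed that these games have finite-memory
  Nash equilibria. We prove that they have \emph{secure} equilibria
  implemented by a machine with $2n-1$ memory states, whatever the
  size of the graph, and that $2n-1$ is optimal for every~$n$. If all
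  objectives are reachability objectives, the optimal number of states
  lies between $n$ and $n+2$. If edges carry one cost per player, it
  is $2^n$ up to a polynomial factor.
\end{abstract}

\section{Introduction}

\paragraph{General framework.}
A system whose components pursue their own goals can be described as a
multiplayer game on a graph, and its stable behaviours as the Nash
equilibria of this game. A Nash equilibrium gives no protection
against a component that can damage the others at no cost to itself.
Secure equilibria, introduced by Chatterjee, Henzinger and
Jurdzi\'nski~\cite{CHJ}, also exclude such deviations.

\paragraph{Equilibria and memory.}
To be used as a controller, an equilibrium has to be implemented by a
finite machine, preferably a small one. Brihaye, Bruy\`ere and
De~Pril~\cite{BBD} proved that finite-memory Nash equilibria exist in
quantitative multiplayer reachability/safety games. They obtained
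finite-memory secure equilibria for two players with reachability
objectives. They asked about secure equilibria for more players, and
about the amount of memory that equilibria need.

\paragraph{Related work.}
For Nash equilibria, Brihaye, De~Pril and Schewe~\cite{BDS} obtained
memory linear in the size of the game for a large class of objectives.
They combine one main strategy with one punishment per player.
Main~\cite{Main} obtained the first bounds independent of the graph,
such as $n^2+2n$ for shortest-path games, by cutting the outcome at
the visits to the targets. His bounds hold for machines that read only
vertices, and they allow a given equilibrium cost profile to be
matched. Memoryless randomised equilibria for qualitative objectives
are studied in~\cite{AMS}.

For secure equilibria, Bruy\`ere, Meunier and Raskin~\cite{BMR} give
memory bounds, linear or polynomial in the graph, for several
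two-player weighted games. The closest work is that of De~Pril,
Flesch, Kuipers, Schoenmakers and Vrieze~\cite{DFKSV}. They prove that
multiplayer games with continuous payoffs have secure equilibria. This
covers reachability/safety games, but gives no bound on memory. When
all objectives are reachability objectives, a secure equilibrium can
be made finite-memory by a theorem of Brihaye, Bruy\`ere, De~Pril and
Gimbert~\cite[Theorem~4.2]{BBDG}. The strategies are then read off a
truncated unraveling of the graph, which has exponential size. We know
of no earlier bound for multiplayer secure equilibria in these games
that is independent of the graph, or even polynomial in it.

\paragraph{Our contribution.}
We prove that every $n$-player quantitative reachability/safety game
has a secure equilibrium with $2n-1$ memory states, and that this
number cannot be lowered. This strengthens both results of~\cite{BBD}
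quoted above. We also treat the two other models of~\cite{BBD}. The
table counts the states of one machine that reads the edges of the
play and implements the whole profile.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
  \hline
  Games & needed in some game & always sufficient\\
  \hline
  reachability/safety & $2n-1$ & $2n-1$\\
  reachability only & $n$ & $n+2$\\
  tuples of costs on edges & $\binom{n-2}{\lfloor (n-2)/2\rfloor}$
     & $(n+2)2^{n-1}$\\
  \hline
\end{tabular}
\end{center}

We start from the elimination of non-optimal edges of~\cite{DFKSV},
and we use phases and punishments as in~\cite{BDS,Main}. The
difficulty is that the right answer to a deviation may depend on the
set of players who have already visited their sets, and there are
$2^n$ such sets. We choose the outcome so that only the sets occurring
along it matter. We then show that a punishment never has to remember
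the current set.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the zero-sum
tools. Section~\ref{sec:main} proves the bound $2n-1$ and its
optimality. Section~\ref{sec:reach} deals with reachability objectives
alone, and Section~\ref{sec:ext} with costs on edges.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

\begin{definition}
  A \emph{quantitative multiplayer reachability/safety game}, or
  simply a \emph{game}, consists of
  \begin{itemize}
  \item[\textbullet] a set $\Pi$ of $n\ge1$ players, partitioned into
    reachability players $\Pi_r$ and safety players $\Pi_s$,
  \item[\textbullet] a finite directed graph $G=(V,E)$ without dead
    ends, an initial vertex $v_0$, and a partition $(V_i)_{i\in\Pi}$
    of $V$,
  \item[\textbullet] a set $T_i\subseteq V$ for each player $i$: his
    goal set if $i\in\Pi_r$, his bad set if $i\in\Pi_s$.
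  \end{itemize}
\end{definition}

A \emph{play} $\rho=\rho_0\rho_1\ldots$ is an infinite path from
$v_0$, and a \emph{history} is a finite one. The length $|h|$ of a
history is its number of edges, and $\rho_{\le t}=\rho_0\ldots\rho_t$.
Let $\Time_i(\rho)$ be the least $t$ with $\rho_t\in T_i$, or
$+\infty$ if there is none. Put $\eps_i=1$ for $i\in\Pi_r$ and
$\eps_i=-1$ for $i\in\Pi_s$. Player $i$ wants to minimize
\[ \Cost_i(\rho)=\eps_i\,\Time_i(\rho). \]
A \emph{weighted game} has in addition functions
$w_i:E\to\mathbb{R}_{>0}$, and
$\Cost_i(\rho)=\eps_i\sum_{t<\Time_i(\rho)}w_i(\rho_t,\rho_{t+1})$.
A game is thus a weighted game whose weights are all $1$. The lemmas
of this section hold for weighted games.

A \emph{strategy} of player $i$ chooses a successor after each history
ending in $V_i$. A \emph{profile} $\sigma=(\sigma_i)_{i\in\Pi}$
determines a play, its \emph{outcome}. We write $\sigma_{-j}$ for the
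strategies of the players other than $j$, and call these players the
\emph{coalition}. For cost profiles $p$ and $p'$, write $p\prec_j p'$
if $p'_j<p_j$, or if $p'_j=p_j$, $p'\ge p$ componentwise and
$p'\ne p$.

\begin{definition}[\cite{BBDG}]
  A profile $\sigma$ with outcome $\pi$ is a \emph{secure equilibrium}
  if there is no player $j$ and no play $\rho$ consistent with
  $\sigma_{-j}$ such that $\Cost(\pi)\prec_j\Cost(\rho)$.
\end{definition}
Such a play $\rho$ is a \emph{$\prec_j$-profitable deviation}. Every
secure equilibrium is a Nash equilibrium. For two players this is the
definition of~\cite{BBD}.

\begin{definition}
  A \emph{machine} has a finite set $M$ of memory states, called
  \emph{modes}, an initial mode, an update function $M\times E\to M$,
  and a function $M\times V\to V$ that prescribes a successor of the
  current vertex. It defines a strategy for each player. A profile, or
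  a single strategy, has \emph{memory $m$} if it is defined by a
  machine with at most $m$ modes.
\end{definition}

Machines that read vertices instead of edges, as in~\cite{BDS,Main},
are a special case, so our lower bounds apply to them. Conversely, by
storing the last vertex, they simulate $m$ modes with $m|V|+1$ states.
In particular our strategies are finite-memory in the sense
of~\cite{BBD}.

\begin{example}
  Let $G$ have an initial vertex $u$, vertices $e_1,\dots,e_m$, and
  edges in both directions between $u$ and each $e_j$. Player $0$ owns
  all vertices and $T_0=\emptyset$. Players $1,\dots,m$ are safety
  players with $T_j=\{e_j\}$. Every profile is a Nash equilibrium. In
  a secure equilibrium player $0$ must visit all the $e_j$, which
  takes $m$ modes.
\end{example}

We study the following question.
\begin{problem}\label{pbm}
  What is the least $m$ such that every $n$-player game has a secure
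  equilibrium with memory $m$?
\end{problem}

\subsection{The Extended Graph}

Player $i$ is \emph{active} after a history $h$ if $h$ does not visit
$T_i$. Let $A(h)$ be the set of active players. As is usual (see
e.g.~\cite{BBGRB}), we record this set in an \emph{extended graph}
$X$. For $A\subseteq\Pi$, put $A[v]=\{i\in A: v\notin T_i\}$. The
vertices of $X$, called \emph{positions}, are the pairs $(v,A)$ with
$A=A[v]$. The position $(v,A)$ belongs to the owner of $v$. Each edge
$(v,v')$ of $G$ gives an edge from $x=(v,A)$ to $y=(v',A[v'])$. Its
cost $c_i(x,y)$ for player $i$ is $\eps_iw_i(v,v')$ if $i\in A$, and
$0$ otherwise. The cost of a path is the sum of the costs of its
edges. We identify plays and histories with the paths of $X$ from
$(v_0,\Pi[v_0])$. This preserves costs.

A \emph{subgraph} $K$ of $X$ keeps all positions, and at least one
outgoing edge of each. A $K$-path is an infinite path of $K$.
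Likewise, $K$-plays and $K$-histories use only edges of $K$.

\subsection{Two-player Zero-sum Games}

Fix a subgraph $K$ and a player $j$. Consider the equations
\begin{equation}\label{eq:bellman}
  g(x)=\begin{cases}
    \min_{(x,y)\in K}\,\bigl(c_j(x,y)+g(y)\bigr)
       &\text{if $x$ belongs to $j$,}\\
    \max_{(x,y)\in K}\,\bigl(c_j(x,y)+g(y)\bigr) &\text{otherwise,}
  \end{cases}
\end{equation}
where $g$ takes values in $[-\infty,+\infty]$. An edge $(x,y)$ of $K$
is \emph{optimal} if $g(x)=c_j(x,y)+g(y)$. The next lemma is standard.

\begin{lemma}\label{lem:value}
  Equations~\eqref{eq:bellman} have a unique solution $g$ such that
  $\eps_jg\ge0$ and $g=0$ wherever $j$ is inactive. Consider a
  $K$-path from $x$ on which all edges chosen by $j$ (resp.\ by the
  coalition) are optimal. Its cost for $j$ is at most (resp.\ at
  least) $g(x)$, with equality if and only if all its edges are
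  optimal.
\end{lemma}

\begin{proof}
  Iterating~\eqref{eq:bellman} from the zero function gives a monotone
  sequence, whose limit is a solution as required. Let $g$ be any such
  solution and $x_0x_1\ldots$ a $K$-path. The sequence
  $c_j(x_0\ldots x_t)+g(x_t)$ converges to the cost of the path: it is
  eventually equal to it if $j$ becomes inactive, and it tends to
  $\eps_j\infty$ otherwise. It is unchanged by optimal edges. Other
  edges increase it strictly if chosen by $j$, and decrease it
  strictly if chosen by the coalition. This proves the claim on paths.
  Hence $g$ is the value of the zero-sum game of $j$ against the
  coalition, and so it is unique. \qed
\end{proof}

We write $\val^K_j$ for this solution and speak of edges that are
\emph{$j$-optimal in $K$}. When $K=X$ we just write $\val_j$ and
\emph{$j$-optimal}. If $j\in A$, neither $\val_j(v,A)$ nor the
$j$-optimal moves at $(v,A)$ depend on $A$, and we write $\val_j(v)$.
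For $j\in\Pi_r$, let
\[ U_j=\{v\notin T_j:\val_j(v)=+\infty\}. \]
Player $j$ has no edge leaving $U_j$. From a vertex of $U_j$, the
$j$-optimal edges are those that stay in $U_j$.

The following lemma is the elimination procedure of~\cite{DFKSV},
carried out on $X$.

\begin{lemma}\label{lem:elim}
  There is a subgraph $H$ such that, for every player $j$:
  \begin{itemize}
  \item[\textup{(H1)}] $\val^H_j\le\val_j$.
  \item[\textup{(H2)}] Every edge of $H$ from a position of $j$ is
    $j$-optimal both in $H$ and in $X$. In particular every $H$-path
    from $x$ costs $j$ at most $\val_j^H(x)$.
  \item[\textup{(H3)}] If $x$ belongs to $j$ and $(x,y)$ is an edge
    not in $H$, then $c_j(x,y)+\val_j(y)>\val^H_j(x)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Start with $K=X$. In each round, delete from $K$ all edges that are
  not optimal in $K$ for the owner of their source. Stop when no edge
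  is deleted, and call the result $H$. Each player keeps his optimal
  edges, so by Lemma~\ref{lem:value} no value increases in a round.
  This gives (H1). The first and the last rounds give (H2). If $(x,y)$
  is deleted from $K$, then
  $c_j(x,y)+\val_j(y)\ge c_j(x,y)+\val^K_j(y)>\val_j^K(x)\ge\val^H_j(x)$.
  \qed
\end{proof}

By (H3), \emph{all the edges of an inactive player are in $H$}. A
position $x$ is \emph{$j$-tight} if $\val^H_j(x)=\val_j(x)$.

\begin{lemma}\label{lem:tight}
  Let $x$ be $j$-tight. If $x$ belongs to $j$, every $j$-optimal edge
  from $x$ is in $H$ and leads to a $j$-tight position. Otherwise some
  $j$-optimal edge from $x$ has these two properties. We call such an
  edge a \emph{tight answer}.
\end{lemma}

\begin{proof}
  In the first case $c_j(x,y)+\val_j(y)=\val_j^H(x)$. So $(x,y)$ is in
  $H$ by (H3), and $y$ is $j$-tight by (H2). In the second case take
  $(x,y)$ $j$-optimal in $H$. Then
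  $\val_j(x)=c_j(x,y)+\val_j^H(y)\le c_j(x,y)+\val_j(y)\le\val_j(x)$,
  so both inequalities are equalities. \qed
\end{proof}

\section{Secure Equilibria}\label{sec:main}

In this section and the next, all weights are $1$.

\subsection{Existence of a Secure Equilibrium with Small Memory}
\label{sub:upper}

\begin{theorem}\label{thm:upper}
  Every $n$-player quantitative reachability/safety game has a secure
  equilibrium with memory $2n-1$.
\end{theorem}

The proof goes as follows. We select a play $\pi$ of $H$ that damages
the players as early as possible. Any history of $H$ that departs from
the timetable of $\pi$ then benefits somebody
(Lemma~\ref{lem:sync}). So the machine only tracks the sets of active
players that occur along $\pi$. It also has one punishing mode per
player, and this mode does not store the current set. Indeed, if a
deviating player keeps his finite cost, then his value at the current
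vertex reveals the current time, and hence the set
(Lemma~\ref{lem:finite}). Players with infinite costs need separate
arguments (Lemmas~\ref{lem:passive} and~\ref{lem:loser}).

\paragraph{The reference play.}
For $A\subseteq\Pi$, let $\varphi(A)=\sum_{i\in A}\eps_i$. The
\emph{signature} of a path $(u_0,B_0)(u_1,B_1)\ldots$ is the sequence
$\varphi(B_0)\varphi(B_1)\ldots$ By K\"onig's lemma, the $H$-paths
from a position $x$ have a lexicographically greatest signature
$\Lambda(x)$. Let $f(x)$ be a successor of $x$ in $H$ that maximizes
$\Lambda$. For $x=(v,A)$ we have $\Lambda(x)=\varphi(A)\Lambda(f(x))$,
so the path that follows $f$ from $x$ has signature $\Lambda(x)$. Let
$\pi$ be the play that follows $f$, and put
\[ p=\Cost(\pi),\quad t_j=\Time_j(\pi),\quad A_t=A(\pi_{\le t}),\quad
   L=\{j\in\Pi_r:t_j=+\infty\}. \]

A history $h$ is \emph{synchronous} if it is an $H$-history and
$A(h_{\le t})=A_t$ for all $t\le|h|$. A play $\rho$ is \emph{harmless}
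if $\Cost_k(\rho)<p_k$ for some $k$, or $\Cost_k(\rho)\le p_k$ for all
$k$. It is \emph{useless for $j$} if $p\prec_j\Cost(\rho)$ fails. This
is the case if $\Cost_j(\rho)>p_j$, and also if $\Cost_j(\rho)=p_j$
and $\rho$ is harmless.

\begin{lemma}\label{lem:sync}
  If an $H$-history is not synchronous, every play extending it is
  harmless. Every $H$-play is harmless.
\end{lemma}

\begin{proof}
  Let $h$ be the shortest non-synchronous prefix of the history, and
  put $t=|h|$ and $B=A(h)$. The sets $B$ and $A_t$ are distinct
  subsets of $A_{t-1}$, and $\varphi(B)\le\varphi(A_t)$ by the choice
  of $\pi$. If we had $A_t\setminus B\subseteq\Pi_s$ and
  $B\setminus A_t\subseteq\Pi_r$, we would get
  $\varphi(B)>\varphi(A_t)$. So there are two possibilities. Either a
  reachability player $k\in A_t\setminus B$ meets his goal at time
  $t<t_k$. Or a safety player $k\in B\setminus A_t$ is still active at
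  time $t=t_k$. In both cases $k$ pays less than $p_k$ in every play
  extending $h$. Finally, a play whose prefixes are all synchronous
  has cost profile $p$. \qed
\end{proof}

Let $Z$ be the set of positions from which some $H$-path has all the
players of $L$ active at all times. It contains the positions of
$\pi$, and each position of $Z$ has an $H$-successor in $Z$. We
redefine $f$ outside the positions of $\pi$, still along edges of $H$,
so that $f(Z)\subseteq Z$. By (H1) and (H2),
\begin{equation}\label{eq:Z}
  \val_j^H(x)=\val_j(x)=+\infty\qquad\text{for all $x\in Z$ and $j\in L$.}
\end{equation}

\paragraph{The punishments.}
For each player $j$ we fix a memoryless strategy $\tau_j$ of the
coalition, defined on $V\setminus(V_j\cup T_j)$. It always takes a
$j$-optimal edge. Ties are broken arbitrarily, except in two cases.
\begin{itemize}
\item[(a)] Suppose $t_j<+\infty$. For a vertex $v$, put
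  $t=t_j-|\val_j(v)|$. If $t\ge0$ and $(v,A_t)$ is a $j$-tight
  position, then $\tau_j$ plays at $v$ a tight answer from $(v,A_t)$.
\item[(b)] Suppose $j\in L$. In the graph induced by $U_j$, the
  strategy $\tau_j$ forces a visit to $T_L=\bigcup_{k\in L}T_k$ from
  every vertex from which the coalition can force one. A memoryless
  attractor strategy does this~\cite[Chapter~2]{GTW}.
\end{itemize}

\paragraph{The machine.}
Let $\cA=\{A_t: |A_t|\ge2,\ A_t\ne L\}$. There is a \emph{phase mode}
$P_A$ for each $A\in\cA$, a mode $Q_j$ for each $j\in\Pi$, and one
more mode $R$ if $|L|\ge2$.

One of these modes is called \emph{final} and denoted by $F$. If
$|L|\ge2$, then $F=R$. Otherwise $F=Q_\ell$, where $\ell$ is the
element of $L$ if $|L|=1$, and a player with maximal $t_\ell$ if
$L=\emptyset$. Since $L\subseteq A_t$ for all $t$,
\begin{equation}\label{eq:final}
  \text{if $A_t\notin\cA$, then $A_t=L$, or $A_t=\{\ell\}$ and $F=Q_\ell$.}
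\end{equation}
Let $\mu(A)=P_A$ if $A\in\cA$, and $\mu(A)=F$ otherwise. Let
$q_j(v')=\mu(A_{t_j})$ if $v'\in T_j$ and $t_j<+\infty$, and
$q_j(v')=Q_j$ otherwise.

The initial mode is $\mu(A_0)$. Suppose that the current vertex $v$
belongs to player $j$, and that he moves to $v'$.
\begin{itemize}
\item[\textbullet] Mode $P_A$ prescribes the move to $f(x)$, where
  $x=(v,A)$. Put $y=(v',A[v'])$. The edge $(x,y)$ is \emph{tolerated}
  if it is in $H$ and one of the following holds:
  \[ y=f(x);\qquad j\notin A;\qquad j\in\Pi_s\text{ and }t_j=+\infty;
     \qquad j\in L\text{ and }y\in Z. \]
  The next mode is $\mu(A[v'])$ if the edge is tolerated, and
  $q_j(v')$ otherwise.
\item[\textbullet] Mode $Q_k$ prescribes $\tau_k(v)$ if $j\ne k$, and
  the move to $f(v,\{k\})$ if $j=k$. The next mode is $q_k(v')$.
\item[\textbullet] Mode $R$ prescribes the move to $f(x)$, for some
  fixed position $x\in Z$ with vertex $v$. The next mode is $R$ if $j$
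  obeys, and $Q_j$ otherwise.
\end{itemize}
Whatever these rules leave undefined is fixed arbitrarily. Let
$\sigma$ be the resulting profile. In the next three lemmas, $j$ is a
player and $\rho$ is a play consistent with $\sigma_{-j}$.

\begin{lemma}\label{lem:passive}
  Let $h$ be a synchronous prefix of $\rho$ after which the mode is
  $\mu(A(h))$. Suppose that $j\notin A(h)$, or that $j\in\Pi_s$ and
  $t_j=+\infty$. Then $\rho$ is useless for $j$.
\end{lemma}

\begin{proof}
  We have $\Cost_j(\rho)=p_j$ in the first case and $p_j=-\infty$ in
  the second. So $\Cost_j(\rho)\ge p_j$. Follow $\rho$ from $h$ as
  long as the current prefix $h'$ is synchronous, the mode is a phase
  mode, and the edges are tolerated. The mode remains $\mu(A(h'))$. If
  this lasts forever, $\rho$ is an $H$-play and is harmless. Otherwise
  one of three things happens.
  \begin{enumerate}
  \item[$(i)$] A tolerated edge makes the prefix non-synchronous. Then
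    $\rho$ is harmless by Lemma~\ref{lem:sync}.
  \item[$(ii)$] An edge $(x,y)$ is not tolerated. It is chosen by $j$,
    and by our assumption on $j$ it is not in $H$. So $j$ is active
    and $p_j=-\infty$. By (H3), $\val_j(y)>-\infty$. The coalition now
    plays $\tau_j$, so $\Cost_j(\rho)>p_j$ by Lemma~\ref{lem:value}.
  \item[$(iii)$] We reach a synchronous prefix $h'$ with
    $A(h')\notin\cA$, and~\eqref{eq:final} applies. If $A(h')=L$,
    nobody can pay more than in $\pi$, so $\rho$ is harmless.
    Otherwise $A(h')=\{\ell\}$ and the mode is $Q_\ell$. If $\ell=j$,
    all other players pay the same as in $\pi$, so $\rho$ is useless
    for $j$. If $\ell\neq j$, player $\ell$ follows $f$ as long as he
    is active, and all edges of inactive players are in $H$. So $\rho$
    is an $H$-play and is harmless. \qed
  \end{enumerate}
\end{proof}

\begin{lemma}\label{lem:finite}
  If $t_j<+\infty$, then $\rho$ is useless for $j$.
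\end{lemma}

\begin{proof}
  Let $s\le t_j$ be maximal such that $\rho_{\le s}=\pi_{\le s}$ and
  $A_t\in\cA$ for all $t<s$. The mode at time $s$ is $\mu(A_s)$. If
  $s=t_j$, Lemma~\ref{lem:passive} applies. So let $s<t_j$, which
  gives $j\in A_s\setminus L$. If $A_s\notin\cA$, the mode is $Q_j$
  by~\eqref{eq:final}. If $A_s\in\cA$, player $j$ leaves $\pi$ at time
  $s$, and his edge is not tolerated. In both cases the coalition
  plays $\tau_j$ from time $s$ until $T_j$ is visited, and at that
  moment the mode becomes $\mu(A_{t_j})$. Put $x=(\pi_s,A_s)$.
  Lemma~\ref{lem:value}, (H1) and (H2) give
  \begin{equation}\label{eq:chain}
    \Cost_j(\rho)\ \ge\ \eps_js+\val_j(x)\ \ge\ \eps_js+\val^H_j(x)\ \ge\ p_j .
  \end{equation}

  It remains to treat the case $\Cost_j(\rho)=p_j$. Then $x$ is
  $j$-tight and $\Time_j(\rho)=t_j$. By Lemma~\ref{lem:value}, all
  edges of $\rho$ from time $s$ on are $j$-optimal. Hence
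  \begin{equation}\label{eq:clock}
    t=t_j-|\val_j(\rho_t)|\qquad\text{for } s\le t<t_j .
  \end{equation}
  Let $s\le t<t_j$, and suppose that $\rho_{\le t}$ is synchronous and
  ends in a $j$-tight position. This position is $(\rho_t,A_t)$.
  By~\eqref{eq:clock} it is the one used in rule~(a) for the vertex
  $\rho_t$. So, whoever moves, Lemma~\ref{lem:tight} shows that the
  next edge is in $H$ and leads to a $j$-tight position.

  By induction on $t$, either some prefix of $\rho$ is a
  non-synchronous $H$-history, or $\rho_{\le t_j}$ is synchronous. We
  conclude by Lemma~\ref{lem:sync} in the first case and by
  Lemma~\ref{lem:passive} in the second. \qed
\end{proof}

\begin{lemma}\label{lem:loser}
  If $j\in L$, then $\rho$ is useless for $j$.
\end{lemma}

\begin{proof}
  We show that $\rho$ is harmless and stays in $U_j$, so that
  $\Cost_j(\rho)=+\infty=p_j$. Follow $\rho$ as long as the mode is a
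  phase mode and the edges are tolerated. The current prefix $h$ is
  then an $H$-history ending in $Z$, and the mode is $\mu(A(h))$.
  By~\eqref{eq:Z}, $h$ stays in $U_j$. If this lasts forever, $\rho$
  is an $H$-play and we are done. Otherwise there are two cases.
  \begin{enumerate}
  \item[$(i)$] Player $j$ takes an edge $(x,y)$ that is not tolerated.
    Call a position \emph{hopeless} if $\val_j^H=+\infty$ there.
    Hopeless positions are $j$-tight, and their vertices are in $U_j$.
    By Lemma~\ref{lem:tight}, from a hopeless position every edge of
    $j$, and some edge of the coalition, is in $H$ and leads to a
    hopeless position. Now $x$ is hopeless by~\eqref{eq:Z}. So $(x,y)$
    is in $H$ and $y$ is hopeless. As the edge is not tolerated,
    $y\notin Z$.

    From $y$ the coalition can force an $H$-path of hopeless
    positions. Since $y\notin Z$, each such path visits $T_L$,
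    possibly at its first vertex. Thus the coalition can force a visit
    to $T_L$ inside $U_j$. The mode is $Q_j$ from now on, so by
    rule~(b) the play $\rho$ stays in $U_j$ and visits $T_L$. Some
    player of $L$ gets a finite cost, and $\rho$ is harmless.
  \item[$(ii)$] We reach a prefix $h$ with $A(h)\notin\cA$. If $h$ is
    not synchronous, $\rho$ is harmless by Lemma~\ref{lem:sync}. If it
    is, then $A(h)=L$ by~\eqref{eq:final}, because
    $\emptyset\neq L\subseteq A(h)$. Again $\rho$ is harmless. If
    $L=\{j\}$, the mode is $Q_j$, which keeps the play in $U_j$.
    Otherwise the mode is $R$. It keeps the play on vertices of
    positions of $Z$, hence in $U_j$, until $j$ disobeys. His move
    cannot leave $U_j$, and the mode then becomes $Q_j$. \qed
  \end{enumerate}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
  Every play consistent with $\sigma_{-j}$ is useless for $j$. This is
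  Lemma~\ref{lem:finite} if $t_j<+\infty$, Lemma~\ref{lem:loser} if
  $j\in L$, and Lemma~\ref{lem:passive} with $h=v_0$ otherwise.

  We check that the outcome $\rho$ of $\sigma$ has cost profile $p$.
  It is useless for every player, so $\Cost(\rho)\ge p$. It equals
  $\pi$, or follows $\pi$ until $A_t\notin\cA$. In the latter case, as
  in case $(iii)$ of Lemma~\ref{lem:passive}, either $A_t=L$ or $\rho$
  is an $H$-play. So $\rho$ is harmless, and $\Cost(\rho)=p$. Hence
  $\sigma$ is a secure equilibrium.

  The sets of $\cA$ form a chain, so their sizes are distinct. These
  sizes are at least $2$, and at least $3$ if $|L|\ge2$. Thus the
  modes $P_A$ and $R$ number at most $n-1$ together. With the $n$
  modes $Q_j$, the total is at most $2n-1$. \qed
\end{proof}

\subsection{Optimality of the Bound}

The next theorem shows that the answer to Problem~\ref{pbm} is exactly
$2n-1$. For $n=1$ there is nothing to prove.

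\begin{theorem}\label{thm:lower}
  For every $n\ge2$ there is a game with $n$ safety players in which
  every secure equilibrium needs $2n-1$ modes. Moreover, the strategy
  of one of the players needs $2n-2$ modes by itself.
\end{theorem}

The players are $0,1,\dots,m$, where $m=n-1$. Player $0$ owns the
initial vertex $u$, which has $2m$ successors $e_1,\dots,e_m$ and
$g_1,\dots,g_m$. The vertex $e_j$ is bad for $0$ and $j$, and leads
back to $u$. There is also a vertex $z$, bad for everybody, whose only
edge is a loop. Player $j$ owns $g_j$, where he chooses one of three
routes. Their inner vertices are new and have one successor each.
\begin{itemize}
\item[\textbullet] The \emph{long route} returns to $u$ after $4m+3$
  edges. The vertex reached after $4m+2$ edges is bad for $j$.
\item[\textbullet] The \emph{short route} returns to $u$ after $2m+2$
  edges. The vertex reached after $2m+1$ edges is bad for $0$.
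\item[\textbullet] The \emph{final route} reaches $z$ after $2m+1$
  edges. The vertex reached after one edge is bad for $0$ and $j$.
\end{itemize}
The bad sets contain nothing else. Fix a secure equilibrium, with
outcome $\rho$. Two lemmas determine the shape of $\rho$.

\begin{lemma}\label{lem:quick}
  If $\rho_t=u$ and player $0$ is inactive at time $t$, then
  $\Time_k(\rho)\le t+2m-1$ for all $k$.
\end{lemma}

\begin{proof}
  List the active players as $k_1,\dots,k_r$, by non-decreasing
  $\Time_k(\rho)$. The vertex $z$ cannot be reached before time
  $t+2m+2$. Any other vertex is bad for at most one of $1,\dots,m$,
  and two vertices that are bad for one of them are never consecutive.
  So $\Time_{k_i}(\rho)\ge t+2i-1$ for each $i$. By visiting
  $e_{k_1},\dots,e_{k_r}$ in turn, player $0$ can achieve equality for
  all $i$ without changing his own cost. This deviation is not
  $\prec_0$-profitable, so equality already holds in $\rho$. \qed
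\end{proof}

\begin{lemma}\label{lem:shape}
  The play $\rho$ takes the $m$ long routes once each, in some order,
  and then a final route.
\end{lemma}

\begin{proof}
  Let player $0$ be active at time $t$. The lemma follows from four
  facts.
  \begin{enumerate}
  \item[$(i)$] \emph{If $\rho_t=u$, the next vertex is some $g_j$.}
    Indeed each $e_j$ is bad for $0$, and no $g_j$ is.
  \item[$(ii)$] \emph{If $\rho_t=g_j$ and $j$ is active, he takes the
    long route.} It keeps him out of $T_j$ until time $t+4m+2$. If
    $\rho$ took the final route, it would visit $T_j$ at time $t+1$.
    If it took the short route, it would do so by time $t+4m+1$, by
    Lemma~\ref{lem:quick}.
  \item[$(iii)$] \emph{If $\rho_t=g_j$ and $j$ is inactive, he takes
    the final route.} His own cost is fixed. On the final route every
    active player, including $0$, meets his bad set strictly earlier
    than in any play through the other two routes.
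  \item[$(iv)$] \emph{If $\rho_t=u$ and some $k\ge1$ is active, then
    $\rho_{t+1}=g_j$ with $j$ active.} Suppose that $j$ is inactive,
    so that the final route follows by $(iii)$. Let player $0$ deviate
    to $g_k$. If $k$ answers with his final route, the cost of $k$
    increases and no other cost changes. If $k$ answers with another
    route, the cost of $0$ decreases. Either way the deviation is
    $\prec_0$-profitable. \qed
  \end{enumerate}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
  Take a machine that defines the equilibrium. By
  Lemma~\ref{lem:shape}, $\rho$ visits $u$ exactly $m+1$ times. The
  suffixes of $\rho$ from these visits are pairwise distinct, hence so
  are the modes at these visits. Each of these modes prescribes some
  $g_j$ at $u$.

  Fix $j\ge1$, and let $t$ be the first time at which $\rho$ visits
  $g_j$. Then $\Time_j(\rho)=t+4m+2$. Let $j$ deviate by always taking
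  the short route. The new play must visit $T_j$ by time $t+4m+2$,
  since otherwise the deviation is profitable. It cannot reach $z$
  before time $t+4m+4$, so it visits $e_j$. Hence some mode prescribes
  $e_j$ at $u$.

  This gives $m$ further modes, and $2m+1=2n-1$ in total. We have also
  shown that the strategy of player $0$ uses all $2m$ edges from $u$,
  so it needs $2n-2$ modes. \qed
\end{proof}

\section{Games with Reachability Objectives Only}\label{sec:reach}

Without safety players, about half as much memory is enough.

\begin{theorem}\label{thm:reach}
  Every $n$-player game with $\Pi=\Pi_r$ has a secure equilibrium with
  memory $n+2$. For every $n\geq 2$ there is such a game in which, in
  every secure equilibrium, the strategy of one player needs $n$
  modes.
\end{theorem}

For the upper bound we replace all phase modes by two modes. One
follows the outcome, which we make memoryless. The other answers
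deviations by assuming that the current vertex has been reached as
late as possible.

Put $U_A=\bigcap_{k\in A}U_k$, with $U_\emptyset=V$. A position
$(v,A)$ is \emph{lost} if some infinite path of $G$ from $v$ stays in
$U_A$. Let $X'$ be obtained from $X$ by replacing the outgoing edges
of each lost position with a loop, of cost $1$ for the active players.
The functions $\val_j$ also solve~\eqref{eq:bellman} in $X'$, so the
values are unchanged. Lemmas~\ref{lem:value}--\ref{lem:sync} hold for
$X'$ with the same proofs. In this section $H$, $\pi$, $p$, $t_j$,
$A_t$, $L$ and synchronous histories are defined from $X'$.

\begin{lemma}\label{lem:lasso}
  The path $\pi$ reaches a lost position. If it first does so at time
  $\theta$, the vertices $\pi_0,\dots,\pi_{\theta-1}$ are distinct.
  Some memoryless profile $f_0$ has an outcome that extends
  $\pi_{\le\theta}$, stays in $U_L$, and has cost profile $p$.
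\end{lemma}

\begin{proof}
  By (H2) and~\eqref{eq:bellman}, once the value $\val_k$ of an active
  player $k$ is finite, it decreases strictly along each edge of $H$.
  Suppose that $\pi_t=\pi_{t'}$ with $t<t'$, and that no position
  before time $t'$ is lost. Then each $k\in A_{t'}$ has infinite value
  on the whole cycle $\pi_t\ldots\pi_{t'}$, so the position at time
  $t'$ is lost. This proves the first two claims. We have
  $A_\theta=L$, and the same monotonicity shows that $\pi_{\le\theta}$
  stays in $U_L$. Extend $\pi_{\le\theta}$ to an infinite path in
  $U_L$, and let $f_0$ follow this path up to its first repeated
  vertex. \qed
\end{proof}

Let $t^*\le\theta$ be the largest finite $t_j$, or $0$ if there is
none. Every play with a synchronous prefix of length $t^*$ is
harmless. Let $S_*$ be the set of synchronous histories of length less
than $t^*$. None of them ends in a lost position, since looping there
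would give a greater signature than that of $\pi$. For $j\in L$, let
$S_j$ consist of the histories of $S_*$ that end in a position with
$\val^H_j=+\infty$.

Let $S$ be $S_*$ or some $S_j$. If some history of $S$ ends in $v$,
let $\Delta_S(v)$ be the greatest length of such a history. The
memoryless strategy $\delta_S$ plays at $v$ an edge of $H$ from
$(v,A_{\Delta_S(v)})$. If $S=S_j$ and $v\notin V_j$, we require this
edge to be a tight answer.

\begin{lemma}\label{lem:late}
  Let $h\in S$, where $S=S_j$, or $S=S_*$ and $j\notin A(h)$. Let
  $\rho$ extend $h$, and suppose that the players other than $j$
  follow $\delta_S$ after $h$ wherever it is defined. Then $\rho$ is
  harmless.
\end{lemma}

\begin{proof}
  We may assume that $\Cost_k(\rho)\ge p_k$ for all $k$. Let $t\ge|h|$
  be such that $t'=\Delta_S(\rho_t)$ is defined and $t'\ge t$. This
  holds for $t=|h|$. Take $h'\in S$ of length $t'$ ending in $\rho_t$.
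  Then $h'\rho_{t+1}$ is an $H$-history, and it keeps
  $\val_j^H=+\infty$ if $S=S_j$. For a move of the coalition this is
  the definition of $\delta_S$. For a move of $j$ it holds because $j$
  is inactive after $h'$, or by Lemma~\ref{lem:tight}.

  If $h'\rho_{t+1}$ were not synchronous, the proof of
  Lemma~\ref{lem:sync} would give $k\in A_{t'+1}$ with
  $\rho_{t+1}\in T_k$. Then $\Cost_k(\rho)\le t+1\le t'+1<p_k$,
  contrary to our assumption. So it is synchronous, and
  $\Delta_S(\rho_{t+1})\ge t'+1$ unless $t'+1=t^*$.

  Hence the difference $\Delta_S(\rho_t)-t$ does not decrease until we
  reach a step with $t'+1=t^*$. At this step $\rho_{t+1}\in T_k$ for a
  player $k$ with $p_k=t^*$, so our assumption forces $t=t'$. The
  difference was therefore $0$ throughout. It follows by induction on
  $t$ that $\rho_{\le t^*}$ is synchronous, so $\rho$ is harmless.
  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:reach}]
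  \emph{Upper bound.} The modes are $P$, $D$, and $Q_j$ for $j\in\Pi$.
  The initial mode $P$ prescribes $f_0$, and $D$ prescribes
  $\delta_{S_*}$. Mode $Q_j$ prescribes $j$-optimal edges to the
  coalition. They are chosen by rule~(a) if $t_j<+\infty$, and by
  $\delta_{S_j}$, where defined, if $j\in L$. Suppose that player $j$
  disobeys at a vertex $v$ in mode $P$. The mode becomes $D$ if
  $v=\pi_t$ with $t_j\le t<\theta$, and $Q_j$ otherwise. Mode $Q_j$ is
  replaced by $D$ as soon as the current vertex is in $T_j$. There are
  no other changes of mode.

  The outcome has cost profile $p$. Let $\rho$ be a deviation of $j$
  that leaves the outcome after a prefix of length $s$.
  \begin{itemize}
  \item[\textbullet] Suppose $j\in L$. Then $\rho$ stays in $U_j$, so
    $\Cost_j(\rho)=p_j$. If $s\ge t^*$, $\rho$ is harmless. If
    $s<t^*$, then $\pi_{\le s}\in S_j$ by (H2), and
    Lemma~\ref{lem:late} applies.
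  \item[\textbullet] Suppose $t_j\le s$. Then $\Cost_j(\rho)=p_j$.
    Either $s\ge t^*$, or the mode becomes $D$ and
    Lemma~\ref{lem:late} applies. So $\rho$ is harmless.
  \item[\textbullet] Suppose $s<t_j<+\infty$. The coalition plays as
    in mode $Q_j$ until $T_j$ is visited. A position where $j$ is
    active and has finite value is not lost, so the proof of
    Lemma~\ref{lem:finite} applies from~\eqref{eq:chain} on. It gives
    $\Cost_j(\rho)\ge p_j$. In case of equality, it shows that $\rho$
    is harmless or $\rho_{\le t_j}$ is synchronous. In the latter
    case, either $t_j=t^*$, or the mode is $D$ and
    Lemma~\ref{lem:late} applies. So $\rho$ is harmless.
  \end{itemize}
  In all cases $\rho$ is useless for $j$.

  \smallskip
  \emph{Lower bound.} The players are $0,\dots,m$, with $m=n-1$.
  Player $j\ge1$ owns a vertex $g_j$, and player $0$ owns $g_{m+1}$.
  The play starts in $g_1$. At $g_j$, for $j\le m$, there are two
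  branches. The first reaches a goal of $j$ after four edges, and then
  goes to $g_{j+1}$. The second goes to a vertex $d_j$, which is a
  goal of all players except $j$, and then to $g_{m+1}$. From
  $g_{m+1}$ there are edges to $e_0,\dots,e_m$, each of which has only
  a loop. The vertex $e_0$ is a goal of everybody. For $k\ge1$, $e_k$
  is a goal of all players except $0$ and $k$.

  Suppose that the outcome of a secure equilibrium visits $d_j$. Only
  $j$ is then active, so by security player $0$ chooses $e_j$. The
  cost of $j$ is infinite, and his first branch is profitable. So the
  outcome avoids all $d_j$, and player $0$, still active at $g_{m+1}$,
  chooses $e_0$. A deviation of $j$ to $d_j$ reaches $T_j$ in three
  steps instead of four, unless player $0$ answers with $e_j$. Thus
  his strategy uses all $n$ edges from $g_{m+1}$. \qed
\end{proof}

\section{Extension of the Model: Costs on Edges}\label{sec:ext}

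If all players share one weight function with positive integer values,
Theorems~\ref{thm:upper} and~\ref{thm:reach} still hold. It suffices
to subdivide the edges, as in~\cite{BBD}, and to compose the updates
of the machine along each subdivided edge. With one weight function
per player, the memory is still bounded independently of the graph and
the weights, but the bound becomes exponential.

\begin{theorem}\label{thm:weighted}
  Every $n$-player weighted reachability/safety game has a secure
  equilibrium with memory $(n+2)2^{n-1}$. For every $n\ge4$ there is a
  weighted game, with $\Pi=\Pi_r$ and weights in $\{1,2,3,12\}$, in
  which in every secure equilibrium the strategy of one player needs
  $\binom{n-2}{\lfloor(n-2)/2\rfloor}$ modes.
\end{theorem}

The upper bound implements the construction of~\cite{DFKSV} on the
extended graph. For the lower bound we force a player to repeat a set
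chosen by another one. A similar device is used for zero-sum
generalized reachability games in~\cite{FH}.

\begin{proof}
  \emph{Upper bound.} Let $\Pi=\{1,\dots,n\}$, and let $H_0=H$ be the
  subgraph of $X$ given by Lemma~\ref{lem:elim}. For $i=1,\dots,n$,
  apply Lemma~\ref{lem:value} to $H_{i-1}$ and player $i$, with all
  positions handed to the coalition. Let $H_i$ consist of the optimal
  edges. The $H_i$-plays are then exactly the $H_{i-1}$-plays of
  maximal cost for $i$. Let $f$ choose an edge of $H_n$ at each
  position. The cost profile $p$ of the play that follows $f$ is
  lexicographically maximal among $H$-plays. So every $H$-play is
  harmless with respect to $p$.

  The machine stores the set $A$ of active players, and possibly one
  marked player of $A$. This makes $2^n+n2^{n-1}$ modes. With no mark
  it prescribes $f$. An active player who then disobeys is marked
  until he becomes inactive. While $j$ is marked, the coalition takes
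  $j$-optimal edges, and tight answers at $j$-tight positions.

  Let $\rho$ be a deviation of $j$ that leaves the outcome after a
  prefix $h$, at a position $x$. As in~\eqref{eq:chain},
  \[ \Cost_j(\rho)\ge c_j(h)+\val_j(x)\ge c_j(h)+\val^H_j(x)\ge p_j. \]
  If $\Cost_j(\rho)=p_j$, then $x$ is $j$-tight and all later edges
  are $j$-optimal. By Lemma~\ref{lem:tight}, $\rho$ stays in $H$ while
  $j$ is active. Once $j$ is inactive, his edges are in $H$ and the
  others follow $f$. So $\rho$ is an $H$-play and is harmless.

  \smallskip
  \emph{Lower bound.} The players are $a$, $b$ and $1,\dots,m$, where
  $m=n-2$. Below, $S$ and $S'$ range over the subsets of
  $\{1,\dots,m\}$ of size $\lfloor m/2\rfloor$. The plays are
  \[ v_0\ \ d_S\ \ u\ \ e_{S'}\ \ g_k\ \ g_k^{\pm}\ \ z^\omega
     \qquad\text{with } k\in S'. \]
  Player $a$ chooses $S$ at $v_0$, player $b$ chooses $S'$ at $u$,
  player $a$ chooses $k$ at $e_{S'}$, and player $k$ chooses the sign
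  at $g_k$. The vertex $z$ is a goal of everybody, and $d_S$ is a goal
  of the players of $S$. All weights are $2$, except
  \[ w_k(v_0,d_S)=12\ \ (k\in S),\qquad
     w_k(g_k,g_k^-)=w_a(g_k,g_k^-)=1,\qquad w_k(g_k,g_k^+)=3. \]
  Every player therefore pays $12$, with these exceptions:
  \begin{center}
  \begin{tabular}{c@{\qquad}c@{\qquad}c}
    \hline
     & sign $+$ & sign $-$\\
    \hline
    $k\in S$ & none & $a$ pays $11$\\
    $k\notin S$ & $k$ pays $13$ & $a$ and $k$ pay $11$\\
    \hline
  \end{tabular}
  \end{center}

  Consider the outcome of a secure equilibrium. If $k\notin S$ and the
  sign is $+$, or if $k\in S$ and the sign is $-$, then changing the
  sign is $\prec_k$-profitable. Suppose that $k\notin S$ and the sign
  is $-$. Then $b$ can choose $S'=S$ instead. Whatever follows, $b$
  still pays $12$, $k$ pays $12$, and nobody pays less than before.
  This is $\prec_b$-profitable. So everybody pays $12$ in the outcome.

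  Now suppose that $b$ answers some set $S$ with $S'\ne S$. Player $a$
  can choose $S$ and then $k\in S'\setminus S$. Either he pays $11$,
  or $k$ pays $13$ and no other cost changes. Both are
  $\prec_a$-profitable. So $b$ answers each $S$ with $S'=S$, and his
  strategy uses $\binom{m}{\lfloor m/2\rfloor}$ edges from $u$. \qed
\end{proof}

\section{Conclusion and Perspectives}

Secure equilibria in $n$-player quantitative reachability/safety games
need exactly $2n-1$ memory states in the worst case. The number is
$n+O(1)$ without safety players, and $2^{n\pm O(\log n)}$ when each
player has his own costs.

The last two bounds are not exact. A gap of two states remains in
Theorem~\ref{thm:reach}, and a factor $O(n^{3/2})$ in
Theorem~\ref{thm:weighted}. For machines that read only vertices,
Theorem~\ref{thm:upper} gives $(2n-1)|V|+1$ states, and we do not know
whether the dependence on $|V|$ can be removed. Our lower bounds rely
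on security and do not apply to Nash equilibria. Finally, we construct
one equilibrium of our choice. It would be interesting to know how
much memory is needed when the set of players who visit their sets is
prescribed.

\end{document}
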